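\documentclass[reqno, 11pt, a4paper, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\Pc{\mathcal{P}}
\def\Gc{\mathcal{G}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}

\title{Local uniformity through the sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that non-pretentious multiplicative functions are Fourier uniform on almost all intervals of length $X^{\delta}$. It rests on classical sieve bounds and Plancherel's identity, and does not use the Matom\"aki--Radziwi\l\l\ theorem.
\end{abstract}

\maketitle

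\section{Introduction}

The aim of this note is to prove the following theorem by elementary means.

\begin{teo}
\label{main}
For all $0<\delta<1$ and $\eta>0$ there is a constant $C>0$ with the following property. If $H=X^{\delta}$ and $g$ is a complex-valued multiplicative function with $|g|\le 1$ and
\begin{equation}
\label{hyp}
\int_X^{2X} \sup_{\xi} \left| \sum_{x \le n \le x+H} g(n) e(\xi n) \right| dx \ge \eta H X,
\end{equation}
then $\mathbb{D}(g;CX^2/H^2,C) \le C$.
\end{teo}

The conclusion is phrased in terms of the distance of Granville and Soundararajan \cite{GS},
$$ \mathbb{D}(g;Y,K)^2=\inf_{t,\chi} \sum_{p \le Y} \frac{1-\text{Re}(g(p)p^{it}\chi(p))}{p},$$
where $|t| \le Y$ and $\chi$ runs over the Dirichlet characters of modulus at most $K$.

With $H^{2-\rho}$ in place of $H^2$, for any fixed $\rho>0$, Theorem \ref{main} is due to Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}. The sharp exponent comes from their work with Ter\"av\"ainen and Ziegler \cite{MRTTZ}. Walsh \cite{W} found a much shorter proof, which is the simplest we know of and the closest to ours. Shorter intervals are treated in \cite{MRTTZ,W2,P} and, under GRH, in \cite{W3}. The common plan of these works is to show that the frequency attached to $[x,x+H]$ is often close to $a/q+T/x$, and then to invoke a form of the Matom\"aki--Radziwi\l\l\ theorem \cite{MR,MRT2}. In \cite{W} the first task is achieved by building frequencies at successively larger scales through a series of contagion lemmas. The last scale is then analysed with Vinogradov's lemma and a count of nearby products of primes \cite[Lemma 2.6]{MRT}.

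Our proof needs none of these tools from \cite{W}, and it also dispenses with the Matom\"aki--Radziwi\l\l\ theorem. Apart from Mertens' estimates, the only arithmetic results we quote are the large sieve inequality, Selberg's upper bound sieve and the elementary upper bound for sums of a non-negative multiplicative function. In particular, neither Hal\'asz's theorem nor any zero-free region is involved.

The main idea is to avoid restricting to dyadic ranges. We let both $x$ and the primes vary between two different powers of $X$, with logarithmic weights. This has two consequences. First, products of boundedly many such primes carry a positive proportion of the logarithmic mass of the integers without small prime factors in their range. A single application of the sieve therefore gives both of the sharp bounds $q=O(1)$ and $T=O(X^2/H^2)$. Second, the range of $x$ is nearly invariant under dilation by small primes. Elliott's inequality then says that the short sum with frequency $a/q+T/x$, viewed as a function of $(x,a)$, is an approximate eigenfunction of these dilations, with eigenvalues determined by the $g(p)$. Since the exact eigenfunctions are the characters $x^{it}\chi(a)$, Plancherel's identity finishes the proof.

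Several ingredients are borrowed. Deriving relations between frequencies from Elliott's inequality and the large sieve, lifting them to a large modulus with the Chinese remainder theorem and composing them along walks are all ideas from \cite{MRT}. The last two are avoided in \cite{W}, but in our setting each takes only a short lemma. Replacing a mixing estimate by a single point to which many intervals are tied is an idea of Walsh \cite{W,W2}. The use of the large sieve to study mean values of multiplicative functions goes back to Elliott \cite{E} and Hildebrand \cite{H}. Twisted characters are extracted from an approximate dilation symmetry, in a different setting, by Tao and Ter\"av\"ainen \cite{TT}.

In Section \ref{rigidity} we solve the relations between the frequencies, in Section \ref{setting} we derive them from (\ref{hyp}), and in Section \ref{end} we apply Plancherel's identity.

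\subsection{Notation}
The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide constants that may depend on $\delta$ and $\eta$, and $o(1)$ refers to $X \to \infty$. We assume that $\eta \le 1$ and, until the last paragraph, that $X$ is large in terms of $\delta$ and $\eta$. As usual, $e(\xi)=e^{2\pi i \xi}$ and $\|\xi\|$ is the distance from $\xi$ to $\Z$. We put
$$ R=H^{1/5}, \qquad P=R^{\varepsilon}, \qquad W=[X/R^2,2X],$$
where $\varepsilon>0$ is a small constant depending only on $\eta$. It is chosen in Section \ref{setting}, as is a parameter $N \in [X/H,2X/H]$. Note that
\begin{equation}
\label{small}
N/x \le 2R^{-3} \qquad (x \in W).
\end{equation}
Let $k$ be the least power of $2$ with $P^{k-2} \ge X$, so that $k \lesssim 1$, and let $M=R^k$.

We give $\R_+$ the dilation-invariant measure $d\mu=dx/(x\log(2R^2))$, for which $\mu(W)=1$. Let $\Pc$ be the set of primes in $(P,R]$ and let $L=\sum_{p \in \Pc} 1/p$, so that $L=\log(1/\varepsilon)+o(1) \ge 1$. The symbols $\Pb$ and $\E$ refer to independent random primes from $\Pc$, each taking the value $p$ with probability $1/(Lp)$. Subsets of $\R_+ \times \Pc$ are given the product measure.

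\section{Rigidity of phase relations}
\label{rigidity}

The function $g$ plays no role in this section. Frequencies will be recorded by functions of the following kind.

\begin{defi}
A \emph{step function} is a function $\gamma:U \to \R$, where $U \subseteq W$ is a union of $O(N \log X)$ disjoint intervals and $\gamma$ is constant on each of them.
\end{defi}

Our goal is to determine the step functions that behave well under dilation by primes.

\begin{prop}
\label{rigid}
Let $\gamma:U \to \R$ be a step function and $Q \ge M^5$ an integer. Let $\Gc \subseteq \{(y,p) \in \R_+ \times \Pc : py \in U\}$ have measure $\gtrsim 1$ and suppose that
\begin{equation}
\label{rel}
p\gamma(py) \equiv p'\gamma(p'y)+O(N/y) \pmod Q \qquad \text{whenever } (y,p),(y,p') \in \Gc.
\end{equation}
Then there are a reduced fraction $a/q$ with $q \lesssim 1$ and a real number $T=O(N^2)$ such that $\|\gamma(x)-a/q-T/x\| \lesssim N/x$ on a subset of $U$ of measure $\gtrsim 1$.
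\end{prop}

We first extend (\ref{rel}) from primes to products of $k$ primes.

\begin{lema}
\label{walk}
Under the hypotheses of Proposition \ref{rigid}, there are a real number $w>0$ with $N/w=o(M)$ and a set $\Mc$ of products of $k$ primes from $\Pc$ such that $w\Mc \subseteq U$, $\sum_{m \in \Mc} 1/m \gtrsim 1$ and
\begin{equation}
\label{long}
m\gamma(wm) \equiv m'\gamma(wm')+O(N/w) \pmod Q \qquad (m,m' \in \Mc).
\end{equation}
\end{lema}

\begin{proof}
Choose $x_0 \in W$ according to $\mu$, choose random primes $p_i,p_i'$ for $1 \le i \le k$, and set $y_i=x_{i-1}/p_i$ and $x_i=p_i'y_i$. Call this walk good if all the pairs $(y_i,p_i)$ and $(y_i,p_i')$ lie in $\Gc$. The probability of this event is $\langle B^k1,1\rangle$, where $B=A^*A$ and $A:L^2(W,\mu) \to L^2(\R_+,\mu)$ is given by
$$ Af(y)=\E\, {\bf 1}_{\Gc}(y,p)f(py).$$
The function $A1$ has integral $\gtrsim 1$ and is supported on $[X/R^3,2X]$, which has measure at most $2$. Hence $\langle B1,1\rangle=\|A1\|_2^2 \gtrsim 1$. Since $\langle B^{2j}1,1\rangle=\|B^j1\|_2^2 \ge \langle B^j1,1\rangle^2$ and $k$ is a bounded power of $2$, the walk is good with probability $\gtrsim 1$.

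Fix $x_0,p_1,\ldots,p_k$ so that this remains true, and let $\Mc$ be the set of products $m=p_1' \cdots p_k'$ arising from good walks. Any given $m$ occurs with probability at most $k!/m$, so $\sum_{m \in \Mc} 1/m \gtrsim 1$. Put $w=x_0/(p_1 \cdots p_k)$. Then $N/w=o(M)$ by (\ref{small}), and $wm=x_k \in U$. For a good walk, multiplying the relation (\ref{rel}) at $y_i$ by the integer $y_i/w=p_1' \cdots p_{i-1}'p_{i+1} \cdots p_k$ gives
$$ \frac{x_{i-1}}{w}\gamma(x_{i-1}) \equiv \frac{x_i}{w}\gamma(x_i)+O(N/w) \pmod Q.$$
Thus $m\gamma(wm)$ is within $O(N/w)$ of the fixed number $(x_0/w)\gamma(x_0)$ modulo $Q$.
\end{proof}

The elements of $\Mc$ have no small prime factors, so they cannot crowd into short intervals or sparse progressions. We express this through the form of Selberg's sieve that underlies the Brun--Titchmarsh inequality (see \cite[Sections 3.2 and 3.3]{MV}). The residue class need not be reduced, as one only sifts by the primes not dividing $q$.

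\begin{lema}[Selberg's sieve]
\label{selberg}
In an interval of length $Y$, any residue class modulo $q$ contains $\lesssim \frac{Y}{\varphi(q)\log P}+P^2$ integers with no prime factor $\le P$.
\end{lema}

\begin{proof}[Proof of Proposition \ref{rigid}]
Partition $U$ into $O(N \log X)$ intervals $J$, each with endpoints in ratio at most $e^{1/N}$, such that $\gamma$ has a constant value $\gamma_J$ on $J$. With $w$ and $\Mc$ as in Lemma \ref{walk}, let $\Mc_J=\{m \in \Mc : wm \in J\}$. Every $m \in \Mc$ satisfies $P^2X \le m \le M$. Discarding the $J$ with $|\Mc_J| \le 1$ therefore changes $\sum 1/m$ by $o(1)$.

For each remaining $J$, we apply (\ref{long}) to two distinct elements of $\Mc_J$ and divide by their difference. This gives
$$ \gamma_J=Qr_J+\theta_J,$$
where $|\theta_J| \le M$ and $r_J$ is a rational number whose reduced denominator $q_J$ is at most $M$. For any $m \in \Mc_J$ and $m' \in \Mc_{J'}$, the relation (\ref{long}) now reads
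$$ Q(mr_J-m'r_{J'}-j)=m'\theta_{J'}-m\theta_J+O(N/w)$$
for some integer $j$. The right side has size at most $3M^2$, while the left side is either zero or of size at least $Q/M^2 \ge M^3$. So both sides vanish. Taking $J=J'$, we see that $\Mc_J$ lies in a single class modulo $q_J$. Fixing instead one pair $(J',m')$ and putting $T=wm'\theta_{J'}$, we get
\begin{equation}
\label{T}
wm\theta_J=T+O(N) \qquad \text{for all } J \text{ and all } m \in \Mc_J.
\end{equation}

Let $m_J$ be the least element of $\Mc_J$. For $m \in \Mc_J$ we have $m-m_J \lesssim m_J\mu(J)\log X$, because $wm$ and $wm_J$ both lie in $J$. We also have $|T|(m-m_J) \lesssim Nm_J$, because (\ref{T}) gives $m(T+O(N))=m_J(T+O(N))$. As $\log P \gtrsim \log X$, Lemma \ref{selberg} yields
$$ 1 \lesssim \sum_J \frac{|\Mc_J|}{m_J} \lesssim \sum_J \left( \frac{1}{\varphi(q_J)} \min\left(\mu(J),\frac{N}{|T|\log X}\right)+\frac{1}{X} \right),$$
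the minimum being $\mu(J)$ if $T=0$. There are $O(N\log X)$ intervals, so the terms $1/X$ contribute $o(1)$, and the second entry of the minimum shows that $T=O(N^2)$. The first entry shows that $\sum_J \mu(J)/\varphi(q_J) \gtrsim 1$. Since $\sum_J \mu(J) \le 1$, the intervals with $q_J$ below a suitable constant have total measure $\gtrsim 1$. For these, $Qr_J$ takes $O(1)$ values modulo $1$, so one value $a/q$ occurs on a set of measure $\gtrsim 1$. Finally, for $x \in J$ we have by (\ref{T}) that
$$ x\theta_J=(1+O(1/N))(T+O(N))=T+O(N). \qedhere$$
\end{proof}

\section{Setting up the relations}
\label{setting}

From now on we assume (\ref{hyp}). We work with the averages
$$ S(x,\xi)=\frac{N}{x}\sum_{x<n \le x+x/N} g(n)e(\xi n), \qquad \sigma(x)=\max_{\xi}|S(x,\xi)|,$$
whose ranges of summation are dilates of one another. For $x \in W$ and $0 \le h \le 1/N$, trivial estimates give $\sigma(x) \le 2$ and
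\begin{equation}
\label{cont}
|S(xe^h,\xi')-S(x,\xi)| \lesssim hN+N/x+x|\xi'-\xi|.
\end{equation}

To choose $N$, split $[X,2X]$ into $\lceil 10/\eta \rceil$ equal intervals. On one of them, say $[X',X'']$, the integrand of (\ref{hyp}) has mean at least $\eta H$. We take $N=X'/H$. For $x \in [X',X'']$ we have $H \le x/N \le (1+\eta/10)H$, so the sum defining $S$ differs from the one in (\ref{hyp}) by at most $\eta H/10+2$ terms. Hence $\sigma$ has mean at least $4\eta/5$ on $[X',X'']$. Writing $\tau=\eta/10$, we deduce that
\begin{equation}
\label{start}
\mu(\{x \in [X,2X] : \sigma(x) \ge 5\tau\}) \gtrsim 1/\log X.
\end{equation}

The large sieve inequality \cite{M} states that
$$ \sum_{\xi \in \Lambda} \Big|\sum_n a_ne(\xi n)\Big|^2 \le (K+\Delta^{-1})\sum_n |a_n|^2$$
if $n$ runs over $K$ consecutive integers and $\Lambda$ is $\Delta$-separated modulo $1$. For $x \in W$ it gives
\begin{equation}
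\label{LS}
\sum_{\xi \in \Lambda}|S(x,\xi)|^2 \le 6 \qquad \text{if $\Lambda$ is $N/x$-separated modulo $1$}.
\end{equation}
We recall how Elliott's inequality follows from this.

\begin{lema}[Elliott's inequality]
\label{elliott}
For $x \in W$ and $\xi \in \R$ we have, with an absolute implied constant,
$$ \sum_{p \le R} \frac{|S(x,\xi)-g(p)S(x/p,p\xi)|^2}{p} \lesssim 1.$$
\end{lema}

\begin{proof}
By orthogonality, and since $g(pm)=g(p)g(m)$ unless $p \mid m$,
$$ \sum_{b=0}^{p-1} S(x,\xi+b/p)=g(p)S(x/p,p\xi)+O(1/p).$$
By Cauchy--Schwarz, the term corresponding to $p$ in the statement is thus $\lesssim p^{-3}+\sum_{b=1}^{p-1}|S(x,\xi+b/p)|^2$. The fractions $b/p$ are $R^{-2}$-separated, so the lemma follows from (\ref{small}) and (\ref{LS}).
\end{proof}

We now fix $\varepsilon$ so small that $\tau^2L$ exceeds twice the constant in this lemma. By Markov's inequality and $|g(p)| \le 1$,
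\begin{equation}
\label{down}
\Pb\big(|S(x/p,p\xi)| \ge |S(x,\xi)|-\tau\big) \ge 1/2 \qquad (x \in W,\ \xi \in \R).
\end{equation}
This produces relations modulo $1$, in the manner of \cite[Lemma 3.6]{W} but spread over $W$.

\begin{lema}
\label{links}
There are step functions $\alpha:U \to \R$ and $\beta:W \to \R$ such that $|S(x,\alpha(x))| \ge \tau$ for all $x \in U$ and the set
$$ \Lc=\{(z,p) \in W \times \Pc : z/p \in U \text{ and } \|p\beta(z)-\alpha(z/p)\| \le 3Np/z\}$$
has measure $\gtrsim 1$.
\end{lema}

\begin{proof}
Let $V=\{z \in [X/R,2X] : \sigma(z) \ge 4\tau\}$. By (\ref{start}), (\ref{down}) and Mertens' theorem,
$$ \frac{1}{\log X} \lesssim \int_X^{2X} \Pb(x/p \in V)\,d\mu(x)=\int_V \Pb(X \le pz \le 2X)\,d\mu(z) \lesssim \frac{\mu(V)}{\log P},$$
so $\mu(V) \gtrsim 1$.

By (\ref{cont}) we can partition $W$ into $O(N\log X)$ intervals $I$, each contained in $[x_I,3x_I]$ for some $x_I \in I$, such that $|S(x,\xi)-S(x',\xi)| \le \tau$ for all $x,x' \in I$ and all $\xi$. We may therefore choose $\beta$ constant on each $I$ with $|S(z,\beta(z))| \ge 3\tau$ for all $z \in V$. Call $\xi$ a peak of $I$ if $|S(x,\xi)| \ge \tau$ for all $x \in I$. For each $I$, list a maximal set of peaks that is $N/x_I$-separated modulo $1$. By (\ref{LS}), each list has $O(1)$ entries.

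Let $z \in V$. By (\ref{down}), with probability at least $1/2$ we have $|S(z/p,p\beta(z))| \ge 2\tau$. In that case $p\beta(z)$ is a peak of the interval containing $z/p$, so it lies within $3Np/z$ of an entry of that interval's list, modulo $1$. By the pigeonhole principle, there is an $i$ such that the $i$th entry serves for a set of pairs $(z,p)$ of measure $\gtrsim 1$. Let $U$ be the union of the intervals whose list has an $i$th entry, and let $\alpha$ be that entry.
\end{proof}

We are still free to add integers to the values of $\alpha$. As in \cite{MRT}, this lets us enlarge the modulus.

\begin{lema}
\label{lift}
There are $\gamma:U \to \R$, $Q$ and $\Gc$ satisfying the hypotheses of Proposition \ref{rigid}, with $|S(x,\gamma(x))| \ge \tau$ for all $x \in U$.
\end{lema}

\begin{proof}
For $\ell \in \Pc$, let $\Gc_{\ell}$ be the set of $(y,p)$ such that $(p\ell y,p)$ and $(p\ell y,\ell)$ both lie in $\Lc$. Such pairs satisfy $py \in U$, so all the $\Gc_{\ell}$ lie in one set of measure at most $1$. Substituting $z=p\ell y$ and using Cauchy--Schwarz, we see that for random $\ell$ the expected measure of $\Gc_{\ell}$ is
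$$ \int_W \Pb((z,p) \in \Lc)^2\,d\mu(z) \gtrsim 1.$$
Let $s=\lceil 5k/\varepsilon \rceil$. By H\"older's inequality, for random $\ell_1,\ldots,\ell_s$ the expected measure of $\Gc=\Gc_{\ell_1} \cap \cdots \cap \Gc_{\ell_s}$ is also $\gtrsim 1$. Two of these primes coincide with probability $O(1/P)$, so we can fix distinct $\ell_1,\ldots,\ell_s$ for which $\Gc$ has measure $\gtrsim 1$. Put $Q=\ell_1 \cdots \ell_s \ge M^5$.

Extend $\beta$ by zero outside $W$. For $x \in U$, the Chinese remainder theorem gives an integer $0 \le n(x)<Q$ with
$$ n(x) \equiv \lfloor \ell\beta(\ell x)-\alpha(x)+1/2 \rfloor \pmod{\ell} \qquad \text{for every prime } \ell \mid Q.$$
Set $\gamma(x)=\alpha(x)+n(x)$. This is a step function because $s \lesssim 1$, and $S(x,\gamma(x))=S(x,\alpha(x))$.

Let $(y,p) \in \Gc$, let $\ell$ be a prime factor of $Q$ and put $z=p\ell y$. Since $(z,\ell)$ and $(z,p)$ lie in $\Lc$, we have respectively
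\begin{align*}
\gamma(py) &\equiv \ell\beta(z)+O(N/(py)) \pmod{\ell},\\
p\beta(z) &\equiv \alpha(\ell y)+O(N/(\ell y)) \pmod 1.
\end{align*}
Multiplying the first line by $p$ and the second by $\ell$ gives
$$ p\gamma(py) \equiv \ell\alpha(\ell y)+O(N/y) \pmod{\ell},$$
where the main term on the right does not depend on $p$. So if $(y,p')$ is also in $\Gc$, then $p\gamma(py)-p'\gamma(p'y)$ is within $O(N/y)$ of a multiple of $\ell$. By (\ref{small}) we have $N/y \le 2R^{-2}$, so this multiple is the nearest integer. It is thus the same for every $\ell$, hence divisible by $Q$, and (\ref{rel}) follows.
\end{proof}

\section{The proof of Theorem \ref{main}}
\label{end}

Lemma \ref{lift} and Proposition \ref{rigid} give a reduced fraction $a/q$ with $q \lesssim 1$, a number $T=O(N^2)$ and a subset of $W$ of measure $\gtrsim 1$ on which $|S(x,a/q+(T+u_x)/x)| \ge \tau$ for some $u_x=O(N)$. Factoring out $e(\xi x)$ shows that $\xi \mapsto |S(x,\xi)|$ has Lipschitz constant $O(x/N)$. At the cost of replacing $\tau$ by $\tau/2$, we may therefore round $u_x$ to one of $O(1)$ values. We absorb the most popular one into $T$. The bounded function
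$$ F(x,b)={\bf 1}_W(x)\,S(x,b/q+T/x)$$
on the group $\R_+ \times (\Z/q\Z)^{\times}$ then satisfies $\|F\|_2 \gtrsim 1$, the Haar measure being the product of $\mu$ and counting measure. Let
$$ \widehat{F}(t,\chi)=\sum_b \int F(x,b)\,x^{it}\,\overline{\chi(b)}\,d\mu(x),$$
for $t \in \R$ and $\chi$ a character modulo $q$. Let $\nu$ be the probability measure on the pairs $(t,\chi)$ with density proportional to $|\widehat{F}|^2$.

For $p \nmid q$ put $F_p(x,b)=F(x/p,pb)$, so that $\widehat{F_p}=p^{it}\chi(p)\widehat{F}$. If $x$ and $x/p$ both lie in $W$, then $F(x,b)=S(x,\xi)$ and $F_p(x,b)=S(x/p,p\xi)$ for the same $\xi=b/q+T/x$, and Lemma \ref{elliott} applies. The set of $x$ for which exactly one of $x$ and $x/p$ lies in $W$ has measure $O(\log p/\log X)$. Hence
$$ \sum_{p \le R,\ p \nmid q} \frac{\|F-g(p)F_p\|_2^2}{p} \lesssim 1+\sum_{p \le R}\frac{\log p}{p\log X} \lesssim 1,$$
and by Plancherel's identity
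\begin{equation}
\label{spec}
\int \sum_{p \le R,\ p \nmid q} \frac{|1-g(p)p^{it}\chi(p)|^2}{p}\,d\nu(t,\chi) \lesssim 1.
\end{equation}

To control $t$, let $h_0=c/N^2$ for a small constant $c>0$ and let $0 \le h \le h_0$. By (\ref{cont}), when $x$ and $xe^h$ both lie in $W$ we have
$$ |F(xe^h,b)-F(x,b)| \lesssim hN+N/x+h|T| \lesssim c+o(1).$$
The set where exactly one of them does has measure $o(1)$. So if $c$ is small enough, Plancherel's identity gives $\int |e^{ith}-1|^2\,d\nu \le 1/2$. The mean of $|e^{ith}-1|^2$ over $h \in [0,h_0]$ is $2-2\sin(th_0)/(th_0)$, which is at least $1$ when $|t| \ge 2/h_0$. It follows that $\nu(|t|<2/h_0) \ge 1/2$. Together with (\ref{spec}), this provides a character $\chi$ modulo $q$ and some $t=O(X^2/H^2)$ with
\begin{equation}
\label{close}
\sum_{p \le R} \frac{|1-g(p)p^{it}\chi(p)|^2}{p} \lesssim 1,
\end{equation}
where we have restored the $O(1)$ primes dividing $q$.

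It remains to allow for $|g(p)|<1$. Every multiplicative function $0 \le f \le 1$ satisfies $\sum_{n \le Y}f(n) \lesssim \frac{Y}{\log Y}\exp(\sum_{p \le Y}f(p)/p)$ for $Y \ge 2$, see \cite[Corollary 2.15]{MV}. On the other hand, (\ref{hyp}) and the triangle inequality give $\sum_{n \le 3X}|g(n)| \ge \eta X$. By Mertens' theorem we conclude that $\sum_{p \le R}(1-|g(p)|)/p \lesssim 1$. Since $1-\text{Re}\,z \le |1-z|^2/2+1-|z|$ for $|z| \le 1$, we may combine this with (\ref{close}) to get
$$ \sum_{p \le R}\frac{1-\text{Re}(g(p)p^{it}\chi(p))}{p} \lesssim 1.$$

For large $C$ we have $q \le C$ and $|t| \le CX^2/H^2$. As $R=X^{\delta/5}$, the primes in $(R,CX^2/H^2]$ add $O(\log\log C)$ to the last sum, and so $\mathbb{D}(g;CX^2/H^2,C)^2 \lesssim \log\log C$. If $X$ is bounded in terms of $\delta$ and $\eta$, the same estimate is immediate from Mertens' theorem. Taking $C$ sufficiently large proves Theorem \ref{main}. \qed

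\end{document}
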